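# A short proof of the Cellularization Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cellularization Principle of Greenlees and Shipley gives conditions under which a Quillen adjunction of stable model categories becomes a Quillen equivalence after cellularization. The known proofs use a generation theorem, which says that cellular objects are built from cells, and then argue by induction over localizing subcategories. We replace both steps by a one-paragraph argument from the definition of a cellular object. The proof also shows that the set of cells need not be stable.

## 1. The theorem and what is new

Let $K$ be a set of objects, called *cells*, in a model category $M$. Write $\operatorname{map}$ for homotopy function complexes and $[-,-]$ for maps in the homotopy category.

- A map $f$ is a *$K$-equivalence* if $\operatorname{map}(A,f)$ is a weak equivalence for every $A\in K$.
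- A cofibrant object $X$ is *$K$-cellular* if $\operatorname{map}(X,f)$ is a weak equivalence for every $K$-equivalence $f$.

If $M$ is right proper and cellular, the cellularization $M_K$ exists [Hi, 5.1.1]. It is the model structure with the same fibrations as $M$ and with the $K$-equivalences as weak equivalences. Its cofibrant objects are the $K$-cellular objects. We use nothing about its construction.

When $M$ is stable, an object $A$ is *small* if $[A,-]$ preserves coproducts. The set $K$ is *stable* if it is closed under $\Sigma^{\pm1}$ up to weak equivalence.

**Theorem.** *Let $F:M\rightleftarrows N:U$ be a Quillen adjunction between right proper, stable, cellular model categories. Let $Q$ be a cofibrant replacement functor on $M$ and $R$ a fibrant replacement functor on $N$.*

1. *For every set $K$ of objects of $M$, the pair $F:M_K\rightleftarrows N_{FQK}:U$ is a Quillen adjunction.*
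2. *Suppose that for each $A\in K$ the objects $A$ and $FQA$ are small and the derived unit $\eta_A:QA\to URFQA$ is a weak equivalence. Then the adjunction in (1) is a Quillen equivalence.*
3. *Let $L$ be a set of objects of $N$. Suppose that for each $B\in L$ the objects $B$ and $URB$ are small and the derived counit $\varepsilon_B:FQURB\to RB$ is a weak equivalence. Then $F:M_{URL}\rightleftarrows N_L:U$ is a Quillen equivalence.*

This is the main theorem of Greenlees and Shipley [GS, §2], who also assume in (2) and (3) that $K$ and $L$ are stable.

### Previous proofs

In [GS], part (1) is deduced from a criterion of Hirschhorn [Hi, 3.3.18]. Part (2) takes five steps:

1. The two cellularizations are stable, by Barnes–Roitzheim [BR, 4.6].
2. The cells detect zero objects, by [BR, 4.9] and [Ho, 7.3.1].
3. The cells therefore generate, by Schwede–Shipley [SS, 2.2.1], which rests on Miller's finite localization [Mi].
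4. The derived right adjoint between the cellularizations preserves coproducts.
5. Two inductions over localizing subcategories show that the unit and counit are invertible.

The last step is the classical dévissage, as in Keller [Ke, §4.2]. Pol and Williamson [PW] use the same method for left localizations.

The shortest account I know is Heard's [He, §2.1], for one cell in a stable $\infty$-category. It works with the localizing subcategory generated by the cell and runs the same two inductions. To obtain the Theorem from it, one still needs part (1). One also needs the *generation theorem*, that every $K$-cellular object is built from cells.

The known argument can be trimmed, for example by dropping the counit induction, but it still depends on the generation theorem. That theorem is proved by building an approximation to $X$ as an infinite homotopy colimit, computing the maps from cells into it, and identifying it with $X$. See [Mi], [Ne, §3] and [Hi, 5.1.5].

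### What is new

The proof below uses no generation theorem and no localizing subcategories, and it carries out none of the five steps above. They are replaced by a single factorization $\iota=(1-s)t$, supplied directly by the definition of a cellular object. Part (1) is also proved directly, by comparing fibres. Beyond the existence of the model structures in the statement, no result about Bousfield localization is used.

The ingredients of the Lemma in §3 are classical. The sequence $X_n$ is an Adams resolution by ghost maps [Ch, §4], and $1-s$ is the map used to define mapping telescopes [BN]. The statement of the Lemma is a known consequence of the generation theorem. The contribution here is its direct proof and the resulting route to the Theorem.

## 2. Conventions

Put $[A,X]_k=[\Sigma^kA,X]$ for $k\in\mathbb Z$. We use the following textbook facts [Ho, Chs. 5–7], [Hi, Chs. 13, 17, 19].

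- The homotopy category of a stable model category is triangulated by the homotopy cofibre sequences and has coproducts. A square is a homotopy pushout if and only if it is a homotopy pullback, if and only if it induces a weak equivalence on homotopy fibres.
- In a pointed right proper model category, the fibre of a fibration is its homotopy fibre.
- $FQ$ preserves homotopy colimits, while $UR$ and $\operatorname{map}(A,-)$ preserve homotopy limits.
- There are natural identifications $\operatorname{map}(FQA,Y)\simeq\operatorname{map}(A,URY)$ and $\pi_k\operatorname{map}(A,X)\cong[A,X]_k$ for $k\ge0$.

Being a $K$-equivalence is invariant under weak equivalence, so it makes sense for maps in $\operatorname{Ho}M$. The facts above give:

**(a)** A map $f$ in $N$ is an $FQK$-equivalence if and only if $URf$ is a $K$-equivalence.

**(b)** A homotopy pullback of a $K$-equivalence is a $K$-equivalence.

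**(c)** If $[A,f]_*$ is bijective for all $A\in K$, then $f$ is a $K$-equivalence.

For (c), the homotopy cofibre $C$ of $f$ has $[A,C]_*=0$. So $0\to C$ is a $K$-equivalence, and $f$ is a homotopy pullback of it.

## 3. The key lemma

A functor $\operatorname{Ho}M\to\mathrm{Ab}$ is *homological* if it takes cofibre sequences to exact sequences.

**Lemma.** *Let $K$ be a set of small objects in a stable model category $M$. Let $H:\operatorname{Ho}M\to\mathrm{Ab}$ be a homological functor that preserves coproducts and vanishes on $\Sigma^kA$ for all $A\in K$ and $k\in\mathbb Z$. Then $H(X)=0$ for every $K$-cellular $X$.*

*Proof.* Put $X_0=X$, and inductively choose cofibre sequences
$$\bigoplus\Sigma^kA\longrightarrow X_n\xrightarrow{\ s_n\ }X_{n+1},$$
where the sum runs over all $A\in K$, all $k\in\mathbb Z$ and all maps $\Sigma^kA\to X_n$. Then $[A,s_n]_*=0$ for $A\in K$, and $H(s_n)$ is an isomorphism.

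Let $S=\bigoplus_{n\ge0}X_n$. Let $s:S\to S$ have components $s_n$, and let $\iota:X\to S$ be the inclusion of $X_0$. Each $A\in K$ is small, so $[A,s]_*=0$. Hence $1-s$ is a $K$-equivalence by (c). Since $X$ is $K$-cellular, $[X,1-s]$ is bijective, and so
$$\iota=(1-s)\,t\qquad\text{for some }t:X\to S.$$

Use the isomorphisms $H(s_n)$ to identify $H(S)$ with $\bigoplus_{n\ge0}H(X)$, so that $H(s)$ is the shift. Let $\sigma:H(S)\to H(X)$ add the coordinates. Then $\sigma H(s)=\sigma$, and therefore
$$\mathrm{id}_{H(X)}=\sigma H(\iota)=\sigma\,(1-H(s))\,H(t)=0.\qquad\square$$

## 4. Proof of the Theorem

**Part (1).** Cellularization does not change the fibrations, so $U$ preserves them. Let $p:Y\to Z$ be a fibration and an $FQK$-equivalence. We must show that $Up$ is a $K$-equivalence.

Factor $Y\to Z\to RZ$ in $N$ as a weak equivalence $Y\to Y'$ followed by a fibration $p':Y'\to RZ$. By right properness, $\operatorname{fib}p\to\operatorname{fib}p'$ is a weak equivalence between fibrant objects. The functor $U$ preserves fibres and such weak equivalences. So the vertical fibrations in
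$$\begin{array}{ccc}
UY&\longrightarrow&UY'\\
{\scriptstyle Up}\downarrow\ \ &&\ \ \downarrow{\scriptstyle Up'}\\
UZ&\longrightarrow&URZ
\end{array}$$
induce a weak equivalence on fibres. As $M$ is right proper and stable, the square is a homotopy pullback. The map $p'$ is an $FQK$-equivalence between fibrant objects, so $Up'$ is a $K$-equivalence by (a). Hence so is $Up$, by (b).

**Part (2).** Let $E(X)$ be the homotopy cofibre of $\eta_X:QX\to URFQX$, formed using a functorial factorization. Both $Q$ and $URFQ$ preserve weak equivalences and homotopy cofibre sequences; for $UR$ this uses stability. Since homotopy colimits commute with each other, $E$ preserves them too.

Fix $A\in K$. The functors $H_k=[A,E(-)]_k$ are then homological, and there is a natural exact sequence
$$\cdots\to[A,X]_k\xrightarrow{\ \eta_*\ }[FQA,FQX]_k\to H_k(X)\to[A,X]_{k-1}\to\cdots .$$
Because $A$ and $FQA$ are small, the first two terms preserve coproducts in $X$, for every $k$. By the five lemma, so does $H_k$. Also $E(\Sigma^jA')\simeq\Sigma^jE(A')\simeq0$ for $A'\in K$, by hypothesis.

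The Lemma now gives $H_k(X)=0$ for all $k$ and all $K$-cellular $X$. By the exact sequence and (c), *$\eta_X$ is a $K$-equivalence for every $K$-cellular $X$.*

It remains to read off the definition of a Quillen equivalence. Let $X$ be cofibrant in $M_K$, let $Y$ be fibrant, and let $f:FX\to Y$ have adjoint $g:X\to UY$. In $\operatorname{Ho}M$ we may identify $QX$ with $X$, $URFQX$ with $URFX$, and $UY$ with $URY$. Then
$$g=URf\circ\eta_X.$$
So $g$ is a $K$-equivalence if and only if $URf$ is. By (a), this holds if and only if $f$ is an $FQK$-equivalence.

**Part (3).** Put $K=URL$. The maps $\varepsilon_B$ show that $FQK$ and $L$ contain the same homotopy types. So $N_{FQK}=N_L$, and the objects of $FQK$ are small. The triangle identity $UR(\varepsilon_B)\circ\eta_{URB}=\mathrm{id}$ of the derived adjunction shows that $\eta_{URB}$ is a weak equivalence. Now apply (2). $\square$

## 5. A complement

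This section is not needed for the Theorem. The same proof needs smallness only with respect to cellular objects, and it then gives an exact criterion. This is a model-categorical counterpart of Keller's criterion [Ke, §4.2].

**Proposition.** *Let $F:M\rightleftarrows N:U$ be as in the Theorem. Let $K$ be a stable set such that $[A,-]$ preserves coproducts of $K$-cellular objects for each $A\in K$. Then $M_K\rightleftarrows N_{FQK}$ is a Quillen equivalence if and only if, for each $A\in K$,*

*(i) $\eta_A$ is a $K$-equivalence, and*

*(ii) $[FQA,FQ(-)]$ preserves coproducts of $K$-cellular objects.*

*Proof.* Since $K$ is stable, the converse of (c) holds. Up to weak equivalence, the $K$-cellular objects include every $\Sigma^kA$. They are closed under coproducts and cofibres, because $\operatorname{map}(-,Y)$ takes homotopy colimits to homotopy limits. So every coproduct in the proof of the Lemma is a coproduct of $K$-cellular objects.

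Assume (i) and (ii). The functors $H_k$ of §4 vanish on $K$ by (i). They preserve coproducts of $K$-cellular objects by (ii) and the five lemma. The proofs of the Lemma and of part (2) now apply unchanged.

Conversely, assume the adjunction is a Quillen equivalence, and let $X$ be $K$-cellular. The map $\eta_X$ is adjoint to the weak equivalence $FQX\to RFQX$, so it is a $K$-equivalence. This gives (i). It also gives a natural isomorphism $[A,X]\cong[FQA,FQX]$ on $K$-cellular objects, and hence (ii). $\square$

**Example.** Let $T=\mathbb Z[1/p]$. Consider extension of scalars $F:\mathrm{Ch}(\mathbb Z)\to\mathrm{Ch}(T)$, with the projective model structures, and let $K=\{\Sigma^kT\}_{k\in\mathbb Z}$. These cells are not small.

Since $T\otimes^{\mathbf L}T\simeq T$, the map $\mathbf R\mathrm{Hom}(T,X)\to X$ is always a $K$-equivalence. So a $K$-cellular $X$ is a retract of $\mathbf R\mathrm{Hom}(T,X)$ in the derived category, and $p$ acts invertibly on it. For such $X$ we have $[T,X]_*\cong H_*(X)$, which preserves coproducts. Condition (i) holds because $T\otimes^{\mathbf L}T\simeq T$, and (ii) holds because $T$ is small in $\mathrm{Ch}(T)$. The $FQK$-equivalences are the quasi-isomorphisms, so $\mathrm{Ch}(\mathbb Z)_K\rightleftarrows\mathrm{Ch}(T)$ is a Quillen equivalence.

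Example 3.2 of the arXiv version of [GS] asserts the opposite, on the grounds that $\mathbb Z/p^\infty$ lies outside the localizing subcategory generated by $T$. In the cellularization, however, $\mathbb Z/p^\infty$ is equivalent to the $T$-module $\mathbf R\mathrm{Hom}(T,\mathbb Z/p^\infty)\simeq\mathbb Q_p$, so it does lie in that subcategory.
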